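# A short inductive proof of the Kustin–Striuli–Vraciu theorem on exact zero divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustin, Striuli and Vraciu proved that if a standard graded Artinian algebra has an exact pair of homogeneous zero divisors whose degrees add up to $D$, then its Hilbert series is divisible by $1+t+\dots+t^{D-1}$. We give a short elementary proof by induction on the number of variables. The inductive step takes one syzygy and reduces it modulo one linear form. The proof works over every field and does not need the Artinian hypothesis.

## 1. Introduction

Let $k$ be a field. A *standard graded $k$-algebra* is a commutative graded algebra $S$ with $S_0=k$ that is generated by finitely many elements of degree $1$. The Hilbert series of a finitely generated graded module $M$ is $H_M(t)=\sum_i(\dim_k M_i)\,t^i$.

Following Henriques and Şega [2], two nonzero nonunits $\theta_1,\theta_2\in S$ form an *exact pair of zero divisors* if $(0:_S\theta_1)=\theta_2S$ and $(0:_S\theta_2)=\theta_1S$. The main theorem of [4] is the following.

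**Theorem (Kustin–Striuli–Vraciu).** *Let $S$ be a standard graded Artinian $k$-algebra with an exact pair $(\theta_1,\theta_2)$ of homogeneous zero divisors, and let $D=\deg\theta_1+\deg\theta_2$. Then $1+t+\dots+t^{D-1}$ divides $H_S(t)$ in $\mathbb Z[t]$.*

**Previous work.** The only proof I know of in the literature is the original one [4]. A dimension count settles the case where the two degrees are coprime. The general case takes four more steps:

1. A matrix factorization of $\theta_1$ of size $2^{n-1}$, where $n=\dim_kS_1$, is built from a Tate construction with divided powers.
2. This factorization is combined with $\theta_2$, and the resulting complex is shown to be totally acyclic.
3. The graded strands of that complex give binomial relations among sums of values of the Hilbert function.
4. These relations are solved by diagonalizing a circulant matrix.

The theorem can also be deduced from a theorem of Huneke and Wiegand on vanishing of Tor over hypersurfaces [3, 5], which then carries the difficulty. Remark 2 explains this.

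**What is new.** The contribution of this note is the proof in Section 2. It uses none of the four steps above, no theorem on Tor or free resolutions, and no case distinction on the degrees. Apart from basic properties of polynomial rings, it relies on two textbook facts: the long exact homology sequence, and the decomposition of a finitely generated graded $k[x]$-module into graded cyclic modules.

The idea is to state the theorem for all finitely generated graded modules, so that induction becomes possible. Exact pairs on modules, and their stability under syzygies and reduction modulo regular elements, appear in work of Dibaei and Gheibi [1, §2]. The little we need about them is proved below.

## 2. The proof

Let $f,g$ be elements of a commutative ring, and let $M$ be a module with $fgM=0$. Say that $(f,g)$ is *exact on $M$* if the complex
$$\cdots\xrightarrow{\ g\ }M\xrightarrow{\ f\ }M\xrightarrow{\ g\ }M\xrightarrow{\ f\ }\cdots$$
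is exact. We allow $M=0$. A short exact sequence of modules killed by $fg$ gives a short exact sequence of these complexes. The long exact homology sequence therefore shows:

$(\ast)$ *If $(f,g)$ is exact on two terms of a short exact sequence of modules killed by $fg$, then it is exact on the third.*

**Proposition.** *Let $P=k[x_1,\dots,x_n]$, with $n\ge1$ and all $\deg x_i=1$. Let $f,g\in P$ be nonzero forms of degrees $a,b\ge1$, and put $D=a+b$. If $(f,g)$ is exact on a finitely generated graded $P$-module $M$, then*
$$1-t^D\quad\text{divides}\quad(1-t)^nH_M(t)\quad\text{in }\mathbb Z[t,t^{-1}].$$

*Proof.* Extending the field preserves exactness and Hilbert series, so we may assume that $k$ is infinite. We use induction on $n$.

*The case $n=1$.* After scaling, $f=x^a$ and $g=x^b$. Since $x^DM=0$, the module $M$ is a finite direct sum of shifts of modules $k[x]/(x^j)$ with $j\ge1$. On each summand the kernel of $x^a$ equals the image of $x^b$. Comparing dimensions gives
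$$\min(a,j)=\max(j-b,0).$$
The left side is positive, so $\min(a,j)=j-b<j$. Hence $a=j-b$, that is, $j=D$. Thus every summand has Hilbert series $t^s(1-t^D)/(1-t)$ for some $s\in\mathbb Z$, as required.

*The case $n\ge2$.* Put $Q=P/(fg)$, so that $(1-t)^nH_Q=1-t^D$. The pair $(f,g)$ is exact on $Q$, by cancellation in the domain $P$. Since $fgM=0$, there is an exact sequence of finitely generated graded $Q$-modules
$$0\longrightarrow N\longrightarrow F\longrightarrow M\longrightarrow0\tag{1}$$
in which $F$ is a finite direct sum of shifts of $Q$. By $(\ast)$, the pair is exact on $N$.

Since $k$ is infinite and $n\ge2$, there are infinitely many pairwise non-proportional linear forms in $P$. Choose a nonzero one, $\ell$, that does not divide $fg$. By unique factorization, $\ell$ is a nonzerodivisor on $Q$, hence on $F$ and on its submodule $N$. So the sequence
$$0\longrightarrow N(-1)\xrightarrow{\ \ell\ }N\longrightarrow N/\ell N\longrightarrow0\tag{2}$$
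is exact. By $(\ast)$ again, the pair is exact on $N/\ell N$.

From (1) and (2) we obtain
$$(1-t)^nH_M=(1-t)^nH_F-(1-t)^{n-1}H_{N/\ell N}.$$
The first term on the right is divisible by $1-t^D$ because $F$ is a sum of shifts of $Q$. The second is divisible by $1-t^D$ by induction: $N/\ell N$ is a finitely generated graded module over $P/(\ell)$, a polynomial ring in $n-1$ variables in which $f$ and $g$ remain nonzero forms of degrees $a$ and $b$. ∎

**Proof of the Theorem.** Write $S=P/I$ with $P$ as above, and lift $\theta_1,\theta_2$ to forms $f,g\in P$ of the same degrees. These forms are nonzero and of positive degree, and $(f,g)$ is exact on $S$. By the Proposition, $1-t^D$ divides $(1-t)^nH_S(t)$. Hence the polynomial $H_S$ vanishes at every complex $D$-th root of unity other than $1$. These are the roots of $1+t+\dots+t^{D-1}$, and they are simple. So this polynomial divides $H_S$, and since it is monic the quotient lies in $\mathbb Z[t]$. ∎

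## 3. Remarks

These remarks are not used in the proof.

**Remark 1 (the hypotheses).** The Artinian hypothesis served only to make $H_S$ a polynomial. Let $S$ be any standard graded algebra, of Krull dimension $d$, and write $H_S(t)=h_S(t)/(1-t)^d$ with $h_S\in\mathbb Z[t]$. If $S$ has an exact pair of homogeneous zero divisors whose degrees add up to $D$, the same argument shows that $1+t+\dots+t^{D-1}$ divides $h_S$.

The standard grading cannot be dropped. In $k[x]/(x^2)$ with $\deg x=2$, the pair $(x,x)$ is exact and $D=4$, but the Hilbert series is $1+t^2$.

**Remark 2 (relation to the Huneke–Wiegand theorem).** Huneke and Wiegand [3] proved that if $A,B$ are finitely generated modules over a local hypersurface ring and $\operatorname{Tor}_i(A,B)=0$ for all large $i$, then $A$ or $B$ has finite projective dimension. Miller [5] gave a simpler proof using the growth of Betti numbers over complete intersections.

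In the setting of the Proposition, $Q/fQ$ has an infinite minimal free resolution over $Q$ whose maps are alternately $f$ and $g$. Exactness on $M$ therefore says that $\operatorname{Tor}^Q_i(Q/fQ,M)=0$ for all $i>0$. The Huneke–Wiegand theorem, applied at the homogeneous maximal ideal, then gives $M$ a finite graded free resolution over $Q$. Hence $H_M\in\mathbb Z[t,t^{-1}]\cdot H_Q$, which is the Proposition.

This observation suggested working over $Q$. The induction in Section 2 reaches the same conclusion without that theorem or the theory behind it.
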